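\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pts}{\mathcal P}
\newcommand{\qts}{\mathcal Q}
\newcommand{\vb}{{\bf V}}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }

\title{Unit circles spanned by points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os conjectured that, for any $n$ points in the plane, only $o(n^2)$ unit circles contain three of the points. We prove this conjecture for points on an arbitrary algebraic curve of bounded degree, with the bound $O(n^{12/7})$. Equivalently, no algebraic one-parameter family of unit circles has quadratically many triple points.

We also obtain a power saving for continuous curves that have few intersections with circles, even when one of the three points is unrestricted. In particular, there is no smooth hexagonal web of unit circles. Finally, we present a configuration showing that both the conjecture and our bounds fail in the complex plane.
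\end{abstract}

\section{Introduction}

A finite set $\pts\subset\RR^2$ \emph{spans} a circle if the circle contains at least three points of $\pts$. Let $U(\pts)$ be the number of unit circles spanned by $\pts$. In 1975, Erd\H os \cite{Erd75} asked how large $U(\pts)$ can be when $|\pts|=n$. Two points lie on at most two unit circles, so $U(\pts)\le n(n-1)/3$ (see \cite{HM86}). Elekes \cite{Ele84} constructed sets with $U(\pts)=\Omega(n^{3/2})$, and Erd\H os conjectured that $U(\pts)=o(n^2)$. Exchanging points and centers, the conjecture says that $n$ unit circles have $o(n^2)$ triple points.

The analogous statement for lines is false, since $n$ points on a cubic curve can span $\Theta(n^2)$ lines with three points. Algebraic curves are thus the natural place to look for a counterexample to Erd\H os's conjecture. We show that there is none.

\parag{Points on algebraic curves.}
Elekes, Simonovits, and Szab\'o \cite{ESS09} considered three families of $n$ unit circles, each passing through its own fixed point. They proved that $O(n^{2-\eta})$ points lie on a circle of each family, for some $\eta>0$. In our terms, this is the case where the points lie on three unit circles. Raz, Sharir, and Solymosi \cite{RSS15} improved the bound to $O(n^{11/6})$, and the work of Solymosi and Zahl \cite{SZ24} gives $O(n^{12/7})$. The method of \cite{ESS09} applies to other families too, under a hypothesis on their envelopes. As far as we know, no subquadratic bound was available for a general algebraic curve.

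\begin{theorem}\label{th:alg}
Let $\gamma\subset\RR^2$ be the zero set of a nonzero polynomial of degree $k$. Then every set $\pts$ of $n$ points on $\gamma$ satisfies
\[ U(\pts)=O_k\left(n^{12/7}\right). \]
\end{theorem}

There are no exceptional curves, and $\gamma$ may be reducible.

\parag{Points on non-algebraic curves.}
An \emph{arc} is a point or an injective continuous image of $[0,1]$. We say that $\gamma\subset\RR^2$ is \emph{$m$-tame} if it is a union of at most $m$ arcs and, with at most $m$ exceptions, every circle of radius $1$ or $2$ meets $\gamma$ in at most $m$ points. The part of an algebraic curve of degree $k$ inside a closed disc is $O_k(1)$-tame. Compact analytic arcs are tame for some $m$, as are compact $C^2$ arcs whose curvature is never $\pm1$ or $\pm1/2$.

\begin{theorem}\label{th:tame}
There is an absolute constant $\delta>0$ with the following property. Let $\pts$ be a set of at most $n$ points on an $m$-tame set, and let $\qts$ be any set of at most $n$ points in $\RR^2$. Then $O\left(mn^{2-\delta}\right)$ unit circles contain two points of $\pts$ and a third point from $\qts$.
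\end{theorem}

Taking $\qts=\pts$ gives Erd\H os's conjecture whenever $m=o(n^\delta)$. We also obtain the case of equal radii in the problem of Blaschke and Bol \cite{BB38}, which asks for all hexagonal webs of circles.

\begin{corollary}\label{co:web}
There is no smooth hexagonal $3$-web of unit circles. That is, there are no three disjoint regular $C^2$ arcs $a,b,c$ and injective map $x$ such that $a(s)$, $b(t)$, and $c(s+t)$ are at distance $1$ from $x(s,t)$ for all $s,t$ near $0$.
\end{corollary}

\parag{The complex plane.}
It is essential that the points are real.

\begin{theorem}\label{th:complex}
For every $n$, there are $3n$ points in $\CC^2$ that lie on the union of a circle and a line and span at least $\binom n2$ complex unit circles.
\end{theorem}

\parag{Our technique.}
We combine two strategies. The first, which goes back to Sz\'ekely \cite{Sze97}, is to count only configurations of points that are close along a curve. The second, following the work of Mathialagan and Sheffer \cite{MS20} on distinct distances, is to apply an Elekes--Szab\'o theorem \cite{ES12} and then rule out the special form. For two circles, \cite{MS20} rules out the special form by a derivative test. With an arbitrary curve there is no formula to differentiate, so we use the first strategy to carry out the second. Counting close points produces a rigid pattern that we call a box, and we show that such boxes do not exist.

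Proximity was used for Elekes--Szab\'o problems by Solymosi and Zahl \cite{SZ24}. The idea of getting a contradiction from the branching of an intersection point is close to the envelope argument of \cite{ESS09}. Isotropic coordinates and valuations are standard tools for flexible linkages (for example, see \cite{GLS19}).

Theorems \ref{th:alg} and \ref{th:tame} are proved in Section \ref{sec:count}, assuming a result about boxes that is proved in Section \ref{sec:box}. Theorem \ref{th:complex} is proved in Section \ref{sec:complex}.

\parag{Future directions.}
We do not prove Erd\H os's conjecture for unrestricted point sets. Our $\delta$ is very small, while a $\sqrt n\times\sqrt n$ grid in a unit square requires $m$ to be a large power of $n$. Theorem \ref{th:complex} shows that a proof of the full conjecture has to use the real structure of the plane. We also do not expect the exponent $12/7$ to be tight.

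\section{Preliminaries}\label{sec:prelim}

\parag{Isotropic coordinates.}
We give a point $(X,Y)$ the coordinates $z=X+iY$ and $w=X-iY$. The real points are those with $w=\bar z$, so distinct real points differ in both coordinates. Over any algebraically closed field of characteristic zero, we set
\[ |pq|^2=(z_p-z_q)(w_p-w_q). \]
A \emph{circle} is a curve $(z-z_0)(w-w_0)=R^2$ with $R\ne0$. It is a \emph{unit circle} when $R^2=1$.

The \emph{bidegree} of a curve is the pair of degrees of its equation in $z$ and in $w$. Distinct irreducible curves of bidegrees $(d_1,d_2)$ and $(e_1,e_2)$ have at most $d_1e_2+d_2e_1$ common points. The irreducible curves of bidegree $(1,1)$ are the circles, and the lines on which neither coordinate is constant. Three distinct points on a circle are not collinear, and the center is a rational function of them.

We call an irreducible curve \emph{skew} if its bidegree is $(1,2)$ or $(2,1)$.

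\begin{lemma}\label{le:skew}
A skew curve in $\CC^2$ contains at most five real points.
\end{lemma}
\begin{proof}
The real points of $f(z,w)=0$ also satisfy $\bar f(w,z)=0$. One of these two irreducible curves has bidegree $(1,2)$ and the other has bidegree $(2,1)$.
\end{proof}

Let $a$ and $b$ differ in both coordinates, and let $|xa|^2=|xb|^2=1$. Write $d=(b-a)/2$ and $x=(a+b)/2+e$. Then $e_ze_w=1-d_zd_w$ and $e_zd_w+e_wd_z=0$. This gives
\begin{equation}\label{eq:root}
e_w^2=d_w^2-\frac{d_w}{d_z}=d_w^2\,\Delta(a,b),\qquad\text{where}\qquad \Delta(a,b)=1-\frac4{|ab|^2}.
\end{equation}
Thus, adjoining $x$ to a field that contains $a$ and $b$ is the same as adjoining $\sqrt{\Delta(a,b)}$.

\parag{The Elekes--Szab\'o theorem.}
We use the following theorem of Raz, Sharir, and de Zeeuw \cite{RSdZ16}, with the exponent of Solymosi and Zahl \cite{SZ24}. This combined form is stated in \cite[Section 2.1]{BR23}. We write $\vb(F)$ for the real zero set of $F$.

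\begin{theorem}\label{th:ES}
Let $F\in\RR[x_1,x_2,x_3]$ be an irreducible polynomial of degree $D$ that depends on all three variables. Then one of the following holds.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=1pt]
\item For all $X_1,X_2,X_3\subset\RR$ of size $n$, we have $|\vb(F)\cap(X_1\times X_2\times X_3)|=O_D(n^{12/7})$.
\item Outside a subvariety of dimension at most one, every point of $\vb(F)$ has a neighborhood in which $\vb(F)$ is defined by $\varphi_1(x_1)+\varphi_2(x_2)+\varphi_3(x_3)=0$. Here each $\varphi_i$ is real-analytic with an analytic inverse.
\end{enumerate}
\end{theorem}

\section{Unit circles on curves}\label{sec:count}

An \emph{$N$-box} is a family of points $a_{il},b_{jl},c_{ij},x_{ijl}\in\RR^2$, for $1\le i,j,l\le N$, that satisfies the following.
\begin{itemize}[noitemsep,topsep=1pt]
\item The points $a_{il},b_{jl},c_{ij}$ are three distinct points at distance $1$ from $x_{ijl}$.
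\item The $N^2$ points $a_{il}$ are distinct, as are the $N^2$ points $b_{jl}$ and the $N^3$ points $x_{ijl}$.
\end{itemize}
Elekes's construction is a box. It takes generic unit vectors $u_i,v_j,e_l$ and sets
\[ a_{il}=u_i+e_l,\qquad b_{jl}=v_j+e_l,\qquad c_{ij}=u_i+v_j,\qquad x_{ijl}=u_i+v_j+e_l. \]
Here the points $a_{il}$ span many unit circles, and it turns out that something of this kind is unavoidable. We say that a set is \emph{plain} if it is contained in a unit circle or spans no unit circle. A box is \emph{plain} if both $\{a_{il}\}$ and $\{b_{jl}\}$ are plain.

\begin{theorem}\label{th:box}
There is an integer $N$ for which no plain $N$-box exists.
\end{theorem}

We prove Theorem \ref{th:box} in Section \ref{sec:box}. Throughout this section, $N$ is this absolute constant.

\subsection{Proof of Theorem \ref{th:tame}}

We restate the theorem for convenience.

\parag{Theorem \ref{th:tame}.}\emph{Let $\pts$ be a set of at most $n$ points on an $m$-tame set $\gamma$, and let $\qts$ be any set of at most $n$ points. Then $O(mn^{2-\delta})$ unit circles contain two points of $\pts$ and a third point from $\qts$.}

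\begin{proof}
Let $T>0$ be the number of these circles, and set $\mu=\max\{2,m,n^2/T\}$. It suffices to prove that $n\le\mu^C$ for an absolute constant $C$. Indeed, since $T\le n^2$, this gives the theorem with $\delta=1/C$. We assume that $n>\mu^C$ for a sufficiently large $C$ and construct a plain $N$-box. The exponents written as $O(1)$ do not depend on $C$.

For each of the $T$ circles, choose one \emph{triple} $(a,b,c)\in\pts\times\pts\times\qts$ of distinct points on it. The \emph{center} of the triple is the center of its circle. Distinct triples have distinct centers, and fixing two entries leaves at most two triples.

Call a circle of radius $1$ or $2$ \emph{exceptional} if it meets $\gamma$ in more than $m$ points. We discard a triple if its circle is exceptional, if $c$ is the center of an exceptional circle of radius $2$, or if $|ac|=2$ or $|bc|=2$. This removes $O(mn)\le T/2$ triples.

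Next, partition $\pts$ into at most $m+1$ classes. There is a class for each exceptional unit circle, consisting of points on that circle, and a class for the points on no such circle. There are classes $A,B$ such that at least $n^2/\mu^{O(1)}$ triples have $a\in A$ and $b\in B$. We keep only these triples. Each of $A$ and $B$ either is contained in a unit circle or has at most $m$ points on every unit circle.

\parag{Blocks and cells.}
Let $h\le n$ be an integer, to be chosen below. Assign each point of $\pts$ to an arc of $\gamma$ that contains it. Partition the points of each arc into \emph{blocks} of at most $h$ consecutive points, with at most $n/h+m$ blocks in total. Each block spans a subarc, and the subarcs of a single arc are disjoint. The \emph{cell} of a triple $(a,b,c)$ is the pair formed by the blocks of $a$ and $b$.

We claim that the triples with a given last entry $c$ occupy at most $m^{O(1)}\cdot O(n/h)$ cells. Remove from the subarcs the point $c$ and the at most $m$ points at distance $2$ from $c$. This leaves $O(n/h+m^2)$ connected pieces. Let $S$ be the unit circle centered at $c$. For $0<|ac|<2$, the two points of $S$ at distance $1$ from $a$ are continuous functions of $a$. Thus, each piece inside the disc of radius $2$ around $c$ has two connected images in $S$. The center of a triple $(a,b,c)$ lies in an image of the piece of $a$ and in an image of the piece of $b$.

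Delete from $S$ the centers of the exceptional unit circles, and one more point that is not the center of a triple. The images break into $O(m(n/h+m^2))$ intervals. A remaining point $x\in S$ lies in at most $2m^2$ of these, since the unit circle around $x$ contains at most $m$ points of $\gamma$, each in at most $m$ pieces. If no point lies in more than $D$ out of $M$ intervals on a line, then $O(DM)$ pairs of intervals intersect. This proves the claim.

Call a pair consisting of a point $c$ and a cell \emph{rich} if at least $10N^2m$ triples belong to it. By the claim, we can choose $h=\mu^{O(1)}$ so that at least half of the triples belong to rich pairs. At most $2h$ triples belong to any one pair, so there are at least $n^2/\mu^{O(1)}$ rich pairs.

\parag{Finding a box.}
For every rich pair, we choose $N$ of its triples $(a_l,b_l,c)$ so that $\{a_l\}$ and $\{b_l\}$ are plain sets of size $N$. This can be done greedily. At each step, at most $N+N^2m$ points of $A$ and as many points of $B$ are forbidden, and each excludes at most two triples.

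We form a bipartite graph. Its vertices are the $N$-tuples of points of $A$ from a single block, and the $N$-tuples of points of $B$ from a single block. Adding isolated vertices, we may assume that each side has $V=nh^{N}$ vertices. Every rich pair contributes an edge between $(a_1,\ldots,a_N)$ and $(b_1,\ldots,b_N)$, labeled with $c$. Since $a_1$ and $b_1$ leave at most two options for $c$, the number of distinct edges is $E\ge n^2/\mu^{O(1)}$. By H\"older's inequality, the number of homomorphic copies of $K_{N,N}$ is at least
\[ \left(E/V^2\right)^{N^2}V^{2N}\ge n^{2N}/\mu^{O(1)}. \]

Call a copy \emph{bad} if, on one of its sides, the $N^2$ entries of the tuples are not distinct or do not form a plain set. The tuple at an endpoint of an edge is plain and has distinct entries. Thus, in a bad copy some tuple contains one of $O(m)$ points that are determined by the other tuples. Such a point is either an entry of another tuple, or lies on a unit circle through two such entries. A point belongs to at most $Nh^{N}$ tuples, so there are at most $V^{2N-1}\mu^{O(1)}=n^{2N-1}\mu^{O(1)}$ bad copies.

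Since $n>\mu^C$, some copy is not bad. Write its tuples as $(a_{il})_l$ and $(b_{jl})_l$, and let $c_{ij}$ be a label of the edge between them. Let $x_{ijl}$ be the center of the triple $(a_{il},b_{jl},c_{ij})$. These $N^3$ triples are distinct, so their centers are distinct. We have obtained a plain $N$-box, contradicting Theorem \ref{th:box}.
\end{proof}

\subsection{Algebraic curves and webs}

\begin{proof}[Proof of Theorem \ref{th:alg}]
After a rotation, $\gamma$ contains no vertical line. We ignore the $O_k(1)$ unit circles that are contained in $\gamma$. Every other unit circle meets $\gamma$ in at most $2k$ points. Let $W\subset\RR^3$ be the set of triples of first coordinates of three distinct points of $\gamma$ that lie on one of these other unit circles.

The set $W$ is semi-algebraic of complexity $O_k(1)$, and it meets every axis-parallel line in $O_k(1)$ points. In particular, $\dim W\le2$. A point of $W$ comes from $O_k(1)$ circles, and a circle gives $O_k(1)$ points of $W$. It thus suffices to bound $|W\cap X^3|$, where $X$ is the set of first coordinates of $\pts$.

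The Zariski closure of $W$ has $O_k(1)$ irreducible components. Those of dimension at most one contain $O_k(n)$ points of $X^3$. Let $\vb(F)$ be a two-dimensional component, with $F$ irreducible. Then $W$ contains a two-dimensional relatively open subset of $\vb(F)$. Since $W$ contains no axis-parallel segment, $F$ depends on all three variables. If case (i) of Theorem \ref{th:ES} holds for every such $F$, then we are done.

Assume that case (ii) holds for some $F$. Then $W$ contains a patch of a surface $\varphi_1(x_1)+\varphi_2(x_2)+\varphi_3(x_3)=0$. For any $M$, we take the preimages under the $\varphi_i$ of three short arithmetic progressions with the same difference. This gives a set of $O(M)$ numbers that form $\Omega(M^2)$ triples in $W$. The $O_k(M)$ points of $\gamma$ above these numbers span $\Omega_k(M^2)$ unit circles. For large $M$, this contradicts Theorem \ref{th:tame}.
\end{proof}

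\begin{proof}[Proof of Corollary \ref{co:web}]
Assume that such a web exists. If the absolute curvature of $a$ takes only the values $1$ and $1/2$ near $0$, then it is constant there and $a$ is locally a circular arc. Otherwise, consider a short subarc around a point where it takes another value. This subarc meets every circle of radius $1$ or $2$ at most twice, since the circumradius of three nearby points tends to the radius of curvature. The same holds for $b$.

We may thus restrict $s$ and $t$ to intervals on which the union of $a$ and $b$ is tame. Let $s$ and $t$ run over arithmetic progressions of length $M$ with the same difference. Then $O(M)$ points span $M^2$ unit circles as in Theorem \ref{th:tame}, which is impossible for large $M$.
\end{proof}

\section{There are no large plain boxes}\label{sec:box}

In this section we prove Theorem \ref{th:box}. We assume for contradiction that plain $N$-boxes exist for every $N$. In Section \ref{ssec:functions}, we replace the three indices of a box with three complex variables. In Sections \ref{ssec:collisions} and \ref{ssec:circles}, we show that the resulting functions cannot exist.

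\subsection{From boxes to algebraic functions}\label{ssec:functions}

Consider an algebraic function of two variables with values in $\CC^2$ that depends on both variables. Fixing one variable at a generic value and varying the other gives an irreducible curve, after taking the Zariski closure. We call these curves the \emph{traces} of the function.

\begin{lemma}\label{le:functions}
There are germs of algebraic functions $a(s,u)$, $b(t,u)$, $c(s,t)$, $x(s,t,u)$, with values in $\CC^2$, that satisfy the following.
\begin{enumerate}[label=(\Alph*),noitemsep,topsep=1pt]
\item The points $a,b,c$ are distinct, and $|xa|^2=|xb|^2=|xc|^2=1$.
\item Each coordinate of $a$, $b$, and $c$ depends on both of its variables. The point $x$ depends on each of $s,t,u$.
\item No trace of $a$ or of $b$ is skew.
\item If a trace of $a$ is a unit circle, then all values of $a$ lie on one fixed unit circle. The same holds for $b$.
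\end{enumerate}
\end{lemma}

\begin{proof}
Write the boxes in isotropic coordinates. Besides the conditions in the definition, they have three properties that are first-order statements about the field $\CC$. Distinct entries differ in both coordinates. No six distinct entries lie on a skew curve, by Lemma \ref{le:skew}. Finally, plainness also holds with respect to complex unit circles, since a circle through three real points is real.

By the product Ramsey theorem and compactness, there is a box with indices $i,j,l\in\mathbb Q$, over an algebraically closed field of characteristic zero, that has all these properties and is \emph{indiscernible}. That is, the polynomial relations over $\mathbb Q$ among finitely many entries depend only on the relative order of their indices, in each of the three directions. (For indiscernibles, see for example \cite[Section 5.1]{TZ12}.)

Let $F_0$ be the algebraic closure of the field generated by the entries whose indices are all negative. Let $F_1,F_2,F_3$ be the algebraic closures of the fields generated over $F_0$ by the coordinates of
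\[ \{a_{0l},c_{0j}\},\qquad \{b_{0l},c_{i0}\},\qquad \{a_{i0},b_{j0}\}, \]
respectively, where $i,j,l$ range over the negative rationals. Any finite system of polynomial equations and inequations among these generators remains true when the index $i=0$ is replaced by a negative number close to $0$. This replacement moves the generators of $F_1$ into $F_0$ and fixes those of $F_2$ and $F_3$. Hence, $F_1$ is algebraically independent from $F_2F_3$ over $F_0$. In the same way, $F_2$ is independent from $F_3$.

Set $a=a_{00}$, $b=b_{00}$, $c=c_{00}$, and $x=x_{000}$. For $j<0$, the point $x_{0j0}$ lies on the distinct unit circles around $c_{0j}$ and $b_{j0}$, so it is algebraic over $F_1F_3$. The point $a$ lies on the unit circles around two such points, so it is also algebraic over $F_1F_3$. Similarly, $b$ is algebraic over $F_2F_3$ and $c$ is algebraic over $F_1F_2$. We choose transcendence bases of $F_1,F_2,F_3$ over $F_0$ and embed the countable field $F_0$ in $\CC$. Then $a,b,c,x$ become algebraic functions of three finite groups of variables, and they satisfy (A).

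Suppose that $a$ lies on a curve defined over $F_1$. The points $a_{0l}$ with $l\ge0$ satisfy the same relations with the generators of $F_1$. Thus, infinitely many of them lie on one of the finitely many conjugates of this curve. It follows that the curve is not skew and is not a line on which $z$ or $w$ is constant. If it is a unit circle, then plainness implies that all the points $a_{il}$ lie on one unit circle, which is defined over $F_0$. The same reasoning applies to $a$ over $F_3$, and to $b$ over $F_2$ and over $F_3$.

A point occurs at most twice among the $c_{0j}$, since the distinct points $x_{0j0}$ lie on the unit circles around $a_{00}$ and $c_{0j}$. Thus, neither coordinate of $c$ is in $F_1$, and symmetrically neither is in $F_2$. The points $x_{00l}$ are distinct, so $x$ is not algebraic over $F_1F_2$. The same holds for the two other pairs of fields.

It remains to replace each group of variables by a single variable. Take holomorphic branches near a generic point. For each variable in the first group, substitute a polynomial of degree $6$ in $s$ whose coefficients, other than the constant term, are small and generic. Do the same with $t$ and $u$ for the two other groups. The dependencies established above persist, which gives (B). Before the substitution, varying one group moved $a$ either along a curve or over a dense subset of the plane. In the first case, the new trace is the same curve. In the second case, the new trace contains six generic points, so it is neither skew nor a unit circle. This gives (C) and (D) for $a$, and likewise for $b$.
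\end{proof}

Properties (A)--(D) are preserved by analytic continuation.

\subsection{Collisions}\label{ssec:collisions}

For generic $u$, consider the traces $a(\cdot,u)$ and $b(\cdot,u)$. We say that $(a,b)$ has a \emph{$z$-collision} if infinitely many pairs, consisting of one point from each trace, have the same $z$-coordinate and different $w$-coordinates. We define $w$-collisions symmetrically. We also define collisions for $(a,c)$ and $(b,c)$, by fixing the common variable of the pair.

\begin{lemma}\label{le:collision}
If $(a,b)$ has a $z$-collision, then the traces $a(s,\cdot)$ are unit circles and $\partial_s\partial_uz_a=0$.
\end{lemma}

\begin{proof}
We continue the functions analytically towards a point where $a$ and $b$ are holomorphic and
\[ z_a=z_b,\qquad w_a\ne w_b,\qquad \partial_sz_a\ne0,\qquad\partial_tz_b\ne0. \]
This is possible because, with $u$ fixed, $a$ and $b$ can be continued independently. By \eqref{eq:root}, $e_w^2$ has a simple pole along the hypersurface $z_a=z_b$, so $x$ is branched along it. Since $x$ is a rational function of $a,b,c$, the function $c$ is also branched there. However, $c$ does not depend on $u$, and it is holomorphic outside a fixed curve in the $(s,t)$-plane. The hypersurface is therefore of the form $t=\varphi(s)$. After reparametrizing $t$, it is $t=s$.

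\parag{Expanding near the hypersurface.}
Write $s=\sigma-\tau$ and $t=\sigma+\tau$, and let a prime denote $\partial_\sigma$. At $\tau=0$, define functions of $(\sigma,u)$ by
\[ z=z_a=z_b,\qquad \omega=(w_a+w_b)/2,\qquad y=(w_b-w_a)/2\neq 0. \]
Recall that $d=(b-a)/2$. We have
\begin{align*}
(z_a+z_b)/2&=z+O(\tau^2), & d_z&=\tau z'+O(\tau^3),\\
(w_a+w_b)/2&=\omega+\tau y'+O(\tau^2), & d_w&=y+\tau\omega'+O(\tau^2).
\end{align*}
Thus, $x$ is a Laurent series in $\sqrt\tau$, with $z_x\to z$ and $w_x^2\sim-y/(\tau z')$ as $\tau\to0$. The point $c$ is the circumcenter of the values of $x$ at three values of $u$. Hence, it is also a Laurent series in $\sqrt\tau$, with coefficients that depend only on $\sigma$.

By (B), $z$ depends on $u$, so $z_x-z_c$ does not tend to $0$ for generic $u$. The equation
\begin{equation}\label{eq:unit}
w_x-w_c=\frac1{z_x-z_c}
\end{equation}
then shows that $w_x$ and $w_c$ have the same polar part. In particular, $y/z'$ does not depend on $u$. Applying a common local reparametrization to $s$ and $t$, we may assume that $z'=y$. We set $\tau=-\theta^2$. Then \eqref{eq:root} gives $e_w^2=\theta^{-2}+y^2-\omega'/y+O(\theta^2)$. For a suitable sign of $\theta$, we obtain
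\[ z_x=z+\theta+O(\theta^3),\qquad w_x=\frac1\theta+\omega+\frac\theta2\left(y^2-\frac{\omega'}y\right)-\theta^2y'+O(\theta^3). \]

Assume that $z_c$ has a pole at $\theta=0$. Then $w_x=w_c-1/z_c+O(\theta^2)$, so $\omega$ and $y^2-\omega'/y$ do not depend on $u$. It follows that $y$ and $w_a=\omega-y$ do not depend on $u$, contradicting (B). We may thus write
\[ z_c=z_0+z_1\theta+z_2\theta^2+\cdots,\qquad w_c=\theta^{-1}+w_0+w_1\theta+w_2\theta^2+\cdots. \]
Set $\zeta=z-z_0$ and $\nu=1-z_1$. Comparing the coefficients of $1,\theta,\theta^2$ in \eqref{eq:unit} gives
\begin{equation}\label{eq:three}
\omega=w_0+\frac1\zeta,\qquad \frac12\left(y^2-\frac{\omega'}{y}\right)=w_1-\frac\nu{\zeta^2},\qquad -y'=w_2+\frac{z_2}{\zeta^2}+\frac{\nu^2}{\zeta^3}.
\end{equation}

If $y$ does not depend on $u$, then we are done. Indeed, in this case $z'=y$ gives $\partial_s\partial_uz_a=0$, and the first equation of \eqref{eq:three} reads $(z_a-z_0)(w_a-w_0+y)=1$.

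\parag{The case where $y$ depends on $u$.}
Let $K$ be the algebraic closure of the field of meromorphic germs in $\sigma$. Both $y$ and $\zeta$ are transcendental over $K$. Since $\zeta'=y-z_0'$, the first two equations of \eqref{eq:three} give
\begin{equation}\label{eq:R}
\zeta^2=f(y),\qquad\text{where}\qquad f(y)=\frac{z_0'-(1+2\nu)y}{y^3-2w_1y-w_0'}.
\end{equation}
We claim that $\nu\neq0$ and that there are $y_0,\lambda\in K$ with
\begin{equation}\label{eq:conic}
\nu^2/\zeta^2=(y-y_0)^2-\lambda.
\end{equation}

First assume that $\zeta\notin K(y)$. We differentiate \eqref{eq:R} and use the third equation of \eqref{eq:three}, to obtain
\[ 2\zeta(y-z_0')=f_\sigma-f_y\cdot\left(w_2+\frac{z_2}f+\frac{\nu^2\zeta}{f^2}\right). \]
Comparing the coefficients of $\zeta$ over $K(y)$ gives $2(y-z_0')=\nu^2(1/f)_y$. Integrating in $y$ proves the claim.

Next assume that $\zeta\in K(y)$, so $f$ is a nonzero square. Its numerator has degree at most one and its denominator has degree three. This forces $\zeta=\kappa/(y-y_0)$ for some $y_0,\kappa\in K$ with $\kappa\ne0$. Differentiating $y=y_0+\kappa/\zeta$ expresses $y'$ as a polynomial in $1/\zeta$ with leading term $-\kappa^2/\zeta^3$. By \eqref{eq:three}, we have $\kappa^2=\nu^2$. Thus, the claim holds with $\lambda=0$.

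We now let $y\to\infty$ in the two expressions for $\zeta^2$ given by \eqref{eq:R} and \eqref{eq:conic}. This gives $-(1+2\nu)=\nu^2$, so $\nu=-1$ and
\[ (y-y_0)^2=\lambda+1/\zeta^2. \]
If $\lambda=0$, then $y-y_0=\pm1/\zeta$. In this case, one of $w_a=\omega-y$ and $w_b=\omega+y$ does not depend on $u$, contradicting (B). If $\lambda\ne0$, set
\[ \chi=w_a-w_0+y_0=1/\zeta-(y-y_0). \]
Then $\zeta\cdot(\chi^2-\lambda)=2\chi$. For fixed $\sigma$, this is an irreducible curve of bidegree $(1,2)$ that contains $a(\sigma,u)$ for all $u$. This contradicts (C).
\end{proof}

The proof of Lemma \ref{le:collision} used (C) only for the first function of the pair. The lemma therefore also applies to $(a,c)$ and $(b,c)$, with the variables permuted, and to $w$-collisions.

\begin{lemma}\label{le:nocollision}
None of the pairs $(a,b)$, $(a,c)$, $(b,c)$ has a collision.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider a $z$-collision of $(a,b)$. By Lemma \ref{le:collision} and (D), the values of $a$ lie on a fixed unit circle $(z-z_*)(w-w_*)=1$. Since $z$ is injective on this circle, the trace $b(\cdot,u)$ is a different curve. Then $(a,b)$ also has a $w$-collision, so Lemma \ref{le:collision} gives $\partial_s\partial_uz_a=\partial_s\partial_uw_a=0$. Differentiating $w_a=w_*+1/(z_a-z_*)$ leads to $\partial_sz_a\cdot\partial_uz_a=0$, which contradicts (B).
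\end{proof}

\subsection{Three families of circles}\label{ssec:circles}

We now complete the proof of Theorem \ref{th:box}. Let $K_s,K_t,K_u$ be the algebraic closures of $\CC(s),\CC(t),\CC(u)$, inside an algebraic closure of $\CC(s,t,u)$.

Since $(a,b)$ has no collisions, the traces $a(\cdot,u)$ and $b(\cdot,u)$ are the same curve, and both coordinates are generically injective on it. This curve $\Gamma_u$ has bidegree $(1,1)$ and is defined over $K_u$. The two other pairs give curves $\Gamma_s$ and $\Gamma_t$ in the same way. Thus,
\[ a\in\Gamma_s\cap\Gamma_u,\qquad b\in\Gamma_t\cap\Gamma_u,\qquad c\in\Gamma_s\cap\Gamma_t. \]

If two of these curves coincide, then that curve is defined over $\CC$ and contains $a,b,c$. It is then the unit circle around $x$, so $x$ is constant, contradicting (B). Hence, the three curves are distinct. By (D), none of them is a unit circle, since otherwise two would coincide. Two of the curves meet in at most two points, so $a$ has degree at most two over $K_sK_u$, and similarly for $b$ and $c$. The rest of the argument is symmetric in $a,b,c$.

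Set $L_1=K_sK_u(a)$, $L_2=K_tK_u(b)$, and $L=L_1L_2$. The fields $L_1$ and $L_2$ are linearly disjoint over $K_u$. We introduce a parameter on $\Gamma_u$, with value $\xi$ at $a$ and value $\eta$ at $b$.
\begin{itemize}[noitemsep,topsep=1pt]
\item If $\Gamma_u$ is a circle of radius $R$, we write $a$ as the center plus $R(\xi,1/\xi)$. Then $|ab|^2=-R^2(\xi-\eta)^2/(\xi\eta)$. This equals $4$ exactly when $\xi/\eta=\kappa^{\pm1}$, where $\kappa+1/\kappa=2-4/R^2$. Since $R^2\ne1$, we have $\kappa\ne\pm1$.
\item If $\Gamma_u$ is a line, we choose the parameter so that $|ab|^2=(\xi-\eta)^2$. This equals $4$ exactly when $\xi-\eta=\pm2$.
\end{itemize}
In both cases, $|ab|^2-4$ has a simple zero along a curve in $\Gamma_u\times\Gamma_u$ that dominates both factors. Finite covers of the factors are unramified along such a curve. We obtain a valuation $v$ on $L$, with value group $\mathbb Z$, that is trivial on $L_1$ and on $L_2$ and satisfies $v(\Delta(a,b))=1$.

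By \eqref{eq:root}, $x$ is not defined over $L$. Since it is defined over $L(c)$, the point $c$ has degree two over $K_sK_t$ and
\[ L(c)=L\left(\sqrt{\Delta(a,b)}\right). \]
By symmetry, $a$ has a conjugate $a^*\neq a$ over $K_sK_u$, and $b$ has a conjugate $b^*\ne b$ over $K_tK_u$. Let $\xi^*\in L_1$ and $\eta^*\in L_2$ be their parameters on $\Gamma_u$.

By linear disjointness, the conjugations of $a$ and of $b$ extend independently to automorphisms of $L$. These fix $K_sK_t$, so they preserve the extension $L(c)$. It follows that $\Delta(a^*,b)$, $\Delta(a,b^*)$, and $\Delta(a^*,b^*)$ differ from $\Delta(a,b)$ by squares in $L$. In particular, they have odd valuations. By the formulas above, the squared distance of each of these pairs has an even nonnegative valuation. We conclude that, in the residue field of $v$,
\[ |ab|^2=|a^*b|^2=|ab^*|^2=|a^*b^*|^2=4. \]
Since $v$ is trivial on $L_1$ and on $L_2$, we still have $\xi\ne\xi^*$ and $\eta\ne\eta^*$ in the residue field.

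If $\Gamma_u$ is a line, then $\{\xi,\xi^*\}=\{\eta\pm2\}=\{\eta^*\pm2\}$ in the residue field. This implies $\eta=\eta^*$, which is impossible. Thus, $\Gamma_u$ is a circle and
\[ \{\xi,\xi^*\}=\{\kappa\eta,\eta/\kappa\}=\{\kappa\eta^*,\eta^*/\kappa\}. \]
Since $\eta\ne\eta^*$, we get that $\kappa\eta=\eta^*/\kappa$ and $\eta/\kappa=\kappa\eta^*$. Hence $\kappa^4=1$, so $\kappa^2=-1$ and $\xi^*=-\xi$. This last equality also holds in $L_1$, where $v$ is trivial. In other words, $(a+a^*)/2$ is the center of $\Gamma_u$.

Applying the same argument to the pair $(a,c)$ shows that $\Gamma_s$ is also a circle centered at $(a+a^*)/2$. Both circles contain $a$, so $\Gamma_s=\Gamma_u$. This contradiction completes the proof of Theorem \ref{th:box}. \qed

\section{Many unit circles in the complex plane}\label{sec:complex}

The case $\lambda=0$ in the proof of Lemma \ref{le:collision} was excluded only because distinct real points differ in both coordinates. Over $\CC$, this case does occur.

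\parag{Theorem \ref{th:complex}.}\emph{For every $n$, there are $3n$ points in $\CC^2$ that lie on the union of a circle and a line and span at least $\binom n2$ complex unit circles.}

\begin{proof}
In isotropic coordinates, we take the points
\[ \left\{\left(\sqrt i,\,2/\sqrt i\right):1\le i\le n\right\}\cup\left\{\left(\sqrt l,\,0\right):1\le l\le 2n\right\}. \]
They lie on the circle $zw=2$ and the line $w=0$. For $1\le i<j\le n$, set $\alpha=\sqrt i$, $\beta=\sqrt j$, and $\rho=\sqrt{i+j}$. Consider the point
\[ x=\left(\frac{\alpha+\beta+\rho}2,\ \frac2{\alpha+\beta-\rho}\right). \]
Clearly $(z_x-\rho)w_x=1$. Since $\rho^2-\beta^2=\alpha^2$, we also have
\[ (z_x-\alpha)\left(w_x-\frac2\alpha\right)=\frac{(\rho+\beta-\alpha)(\rho-\beta)}{\alpha(\alpha+\beta-\rho)}=1, \]
and symmetrically with $\beta$ in place of $\alpha$. Thus, the unit circle around $x$ contains three of the points. The point $x$ determines $\rho$ and $\alpha+\beta$, and hence it determines $\{i,j\}$. The $\binom n2$ circles are therefore distinct.
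\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BR23} H.~Baer-Erenfeld and O.~E.~Raz, Distinct distances for points lying on curves in $\RR^d$---the bipartite case, arXiv:2304.06812.
\bibitem{BB38} W.~Blaschke and G.~Bol, \emph{Geometrie der Gewebe}, Springer, 1938.
\bibitem{Ele84} G.~Elekes, $n$ points in the plane can determine $n^{3/2}$ unit circles, \emph{Combinatorica} {\bf 4} (1984), 131.
\bibitem{ESS09} G.~Elekes, M.~Simonovits, and E.~Szab\'o, A combinatorial distinction between unit circles and straight lines: how many coincidences can they have?, \emph{Combin. Probab. Comput.} {\bf 18} (2009), 691--705.
\bibitem{ES12} G.~Elekes and E.~Szab\'o, How to find groups? (And how to use them in Erd\H os geometry?), \emph{Combinatorica} {\bf 32} (2012), 537--571.
\bibitem{Erd75} P.~Erd\H os, Some problems on elementary geometry, \emph{Austral. Math. Soc. Gaz.} {\bf 2} (1975), 2--3.
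\bibitem{GLS19} G.~Grasegger, J.~Legersk\'y, and J.~Schicho, Graphs with flexible labelings, \emph{Discrete Comput. Geom.} {\bf 62} (2019), 461--480.
\bibitem{HM86} H.~Harborth and I.~Mengersen, Point sets with many unit circles, \emph{Discrete Math.} {\bf 60} (1986), 193--197.
\bibitem{MS20} S.~Mathialagan and A.~Sheffer, Distinct distances on non-ruled surfaces and between circles, arXiv:2011.08098.
\bibitem{RSS15} O.~E.~Raz, M.~Sharir, and J.~Solymosi, On triple intersections of three families of unit circles, \emph{Discrete Comput. Geom.} {\bf 54} (2015), 930--953.
\bibitem{RSdZ16} O.~E.~Raz, M.~Sharir, and F.~de Zeeuw, Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited, \emph{Duke Math. J.} {\bf 165} (2016), 3517--3566.
\bibitem{SZ24} J.~Solymosi and J.~Zahl, Improved Elekes--Szab\'o type estimates using proximity, arXiv:2211.13294.
\bibitem{Sze97} L.~A.~Sz\'ekely, Crossing numbers and hard Erd\H os problems in discrete geometry, \emph{Combin. Probab. Comput.} {\bf 6} (1997), 353--358.
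\bibitem{TZ12} K.~Tent and M.~Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.
\end{thebibliography}

\end{document}
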